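\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Trd}{Trd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
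\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Class index bounds for lattices with skew-Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a lattice of rank $m$ over an order $R$ in a division algebra of Albert type I or~II, equipped with a skew-Hermitian form. Daw and Orr showed that $L$ contains an ``orthogonal'' basis for a submodule whose index is polynomially bounded in $\disc(R)$ and $\disc(L)$, the exponent of $\disc(R)$ being quadratic in~$m$. We remove the dependence on $\disc(L)$ and make the other exponent linear. For type~I our bound is $\abs{\disc(R)}^{m/2}$. This is the bound obtained by Masser and W\"ustholz with no orthogonality condition, and its exponent is optimal as a function of~$m$. For type~II our bound is $\abs{\disc(R)}^{m}$, and we show that the Masser--W\"ustholz bound holds for maximal orders but fails in general. For types III and~IV, we show that there is no bound in terms of $R$ and $m$ alone.
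\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much the index of a free submodule in a lattice must grow when its basis is required to be orthogonal for a skew-Hermitian form. Daw and Orr \cite{DO23} gave a polynomial bound for this index, as an ingredient in their work on the Zilber--Pink conjecture. We improve their bound, and we decide for which Albert types it can be brought down to the bound that is known in the absence of a form.

\subsection{Orthogonal bases of bounded index}

The starting point is the class index lemma of Masser and W\"ustholz, which extends Minkowski's bound for ideal classes. As in \cite{DO23}, the discriminant of an order is taken with respect to the non-reduced trace.

\begin{theorem}[{\cite[Class Index Lemma]{MW95}}] \label{MW}
If $R$ is an order in a division $\QQ$-algebra, then every finitely generated torsion-free $R$-module of rank $m$ has a free submodule of index at most $\abs{\disc(R)}^{m/2}$.
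\end{theorem}

Related bounds with respect to divisibility are due to Johnston and Torzewski \cite{JT23}.

Now let $(D,\dag)$ be a division $\QQ$-algebra with positive involution. Write $F$ for its centre, $e=[F:\QQ]$, $d^2=[D:F]$ and $\abs{a}_D=\Trd_{D/\QQ}(aa^\dag)^{1/2}$. Recall that $D$ has type~I if it is a totally real field, and type~II if it is a totally indefinite quaternion algebra over such a field. Let $V$ be a left $D$-vector space of dimension $m$ with a non-degenerate skew-Hermitian form $\psi$, so that
\[ \psi(ax,by)=a\psi(x,y)b^\dag, \qquad \psi(y,x)=-\psi(x,y)^\dag. \]
Put $\phi=\Trd_{D/\QQ}\psi$. For a $\ZZ$-lattice $L\subset V$, we write $\disc(L)$ for the discriminant of $\phi$ on $L$, and we call $L$ \textbf{integral} if $\phi(L\times L)\subset\ZZ$.

We call a $D$-basis $v_1,\dotsc,v_m$ \textbf{orthogonal} if it is weakly symplectic (in type~I) or weakly unitary (in the other types) in the sense of \cite{DO23}. In type~I this means that $\psi(v_i,v_j)=0$ unless $\{i,j\}$ is one of $\{1,2\},\{3,4\},\dotsc$. In the other types it means that $\psi(v_i,v_j)=0$ unless $i=j$.

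For types I and~II, \cite[Theorem~1.2]{DO23} provides an orthogonal basis inside any integral lattice $L$ such that $[L:\sum_j Rv_j]$ and all $\abs{\psi(v_i,v_j)}_D$ are polynomially bounded in $\abs{\disc(R)}$ and $\abs{\disc(L)}$, where $R=\Stab_D(L)$. Bhatta \cite[Theorem~1.7]{Bha25} has since proved the same statement for types III and~IV. Our first result shows that, in types I and~II, the index bound need not involve $\disc(L)$.

\begin{theorem} \label{main}
Let $(D,\dag)$ have type I or~II, let $L\subset V$ be an integral lattice and let $R\subset\Stab_D(L)$ be an order. Let $f$ be the index of $R$ in a maximal order containing it. Then $V$ has an orthogonal basis $v_1,\dotsc,v_m\in L$ such that:
\begin{enumerate}[(i)]
\item $[L:Rv_1+\dotsb+Rv_m]\leq f^m\abs{\disc(R)}^{m/2}\leq\abs{\disc(R)}^m$;
\item $\abs{\psi(v_i,v_j)}_D\leq\sqrt{de}\,\bigl(f^8\abs{\disc(L)}\bigr)^{1/2de}$ for all $i,j$.
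\end{enumerate}
\end{theorem}

When $R$ is maximal, (i) is the bound of Theorem~\ref{MW}. In type~I we reach that bound for every order.

\begin{theorem} \label{main-I}
In the setting of Theorem~\ref{main}, suppose that $D$ has type~I. Then $V$ has an orthogonal basis $v_1,\dotsc,v_m\in L$ such that:
\begin{enumerate}[(i)]
\item $[L:Rv_1+\dotsb+Rv_m]\leq\abs{\disc(R)}^{m/2}$;
\item $\prod_{i=1}^{m/2}\abs{\psi(v_{2i-1},v_{2i})}_D\leq e^{m/4}\abs{\disc(L)}^{1/2e}$;
\item $\abs{\psi(v_i,v_j)}_D\leq\sqrt e\,\abs{\disc(R)}^{(m-2)/4e}\abs{\disc(L)}^{1/2e}$ for all $i,j$.
\end{enumerate}
\end{theorem}

The following table compares our exponents with those given by \cite[Proposition~4.5 and Lemma~4.6]{DO23}. We have used $f^2\leq\abs{\disc(R)}$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ll|cc|cc}
& & \multicolumn{2}{c|}{bound for the index} & \multicolumn{2}{c}{bound for $\abs{\psi(v_i,v_j)}_D$} \\
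& & $\disc(R)$ & $\disc(L)$ & $\disc(R)$ & $\disc(L)$ \\ \hline
I & \cite{DO23} & $\frac{m(m+2)}{8}$ & $\frac{m-2}{4}$ & $\frac{m(m+2)-8}{16e}$ & $\frac{m+2}{8e}$ \\
& Theorem~\ref{main} & $m$ & $0$ & $\frac2e$ & $\frac1{2e}$ \\
& Theorem~\ref{main-I} & $\frac m2$ & $0$ & $\frac{m-2}{4e}$ & $\frac1{2e}$ \\ \hline
II & \cite{DO23} & $\frac{m(m+16)}{4}$ & $\frac{m-1}{2}+14em$ & $\frac{m(m+1)+26}{16e}$ & $\frac{m+1}{8e}+7$ \\
& Theorem~\ref{main} & $m$ & $0$ & $\frac1e$ & $\frac1{4e}$
\end{tabular}
\end{center}

The application to unlikely intersections in \cite[section~7]{DO23} uses the bound for $\abs{\psi(v_i,v_j)}_D$ with $\abs{\disc(L)}=1$. Theorem~\ref{main}(ii) makes the exponent at that step independent of~$m$. We do not claim any new case of the Zilber--Pink conjecture.

\subsection{Optimality}

For a lattice $L\subset V$, put $R=\Stab_D(L)$ and let $\ind(L)$ be the least value of $[L:\sum_j Rv_j]$ over all orthogonal bases contained in~$L$. In the next two theorems, implied constants depend only on $(D,\dag)$ and~$m$.

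\begin{theorem} \label{sharp}
Let $(D,\dag)$ have type I or~II, let $n=[D:\QQ]$, and let $m\geq2$ with $dm$ even. Each of the following occurs for suitable forms $\psi$ and integral lattices $L$ of rank~$m$.
\begin{enumerate}[(i)]
\item If $n\geq2$: $\abs{\disc(R)}$ is arbitrarily large and $\ind(L)\gg\abs{\disc(R)}^{m/2-1/(2n-2)}$.
\item If $D$ has type~II, $F=\QQ$ and $m$ is even: $R$ is maximal and $\ind(L)\geq4^{-m}\abs{\disc(R)}^{m/2}$.
\item $R$ is maximal, $\abs{\disc(L)}$ is arbitrarily large, and every orthogonal basis in $L$ satisfies $\max_{i,j}\abs{\psi(v_i,v_j)}_D\gg\abs{\disc(L)}^{1/2de}$.
\end{enumerate}
\end{theorem}

Since there are totally real fields of arbitrarily large degree, part~(i) shows that no smaller function of $m$ can replace $m/2$ in Theorem~\ref{main-I}(i). Part~(ii) shows that Theorem~\ref{main}(i) is sharp for maximal orders of type~II. Part~(iii) shows that all our exponents of $\disc(L)$ are optimal.

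It is natural to hope that the bound of Theorem~\ref{MW} holds for orthogonal bases in every Albert type. This is false in each type other than~I.

\begin{theorem} \label{failure} \leavevmode
\begin{enumerate}[(i)]
\item Let $(D,\dag)$ have type~II, with centre a non-Galois cubic field, and let $m\geq2$. There are integral lattices of rank $m$ with $\abs{\disc(R)}$ arbitrarily large and
\[ \ind(L)\gg\abs{\disc(R)}^{m/2+1/22}. \]
\item Let $(D,\dag)$ have type III or~IV and let $\cO\subset D$ be a maximal order. Then $\ind(L)$ is unbounded on integral skew-Hermitian lattices of rank $2$ with stabiliser~$\cO$.
\end{enumerate}
\end{theorem}

Thus $\ind(L)$ can be bounded in terms of $R$ and $m$ if and only if $D$ has type I or~II. We do not determine the best exponent valid for all orders of type~II: for $m\geq2$ it lies between $m/2+1/22$ and~$m$. Nor do we claim that the powers of $f$ and $\disc(R)$ in Theorem~\ref{main}(ii) and Theorem~\ref{main-I}(iii) are optimal.

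\subsection{Proof strategy}

Like \cite{DO23}, the proof of Theorem~\ref{main-I} follows the Gram--Schmidt process. Instead of starting each step from a short vector, we start from a vector $x$ for which the lattice $\psi(x,L)\subset F$ has least covolume. We then keep track of projections of the lattice, and no loss accumulates.

For Theorem~\ref{main}, the main new ingredient is Proposition~\ref{max-order}. It implies that, for a well chosen maximal order $\cO\supset R$, the lattice $L$ contains an $\cO$-lattice of index at most~$f^m$. Its proof is a submodularity argument, modelled on Hamidoune's isoperimetric method in additive combinatorics \cite{Ham96}. Over $\cO$ we use the classical local theory and strong approximation, as in the work of Jacobowitz \cite{Jac62} and Shimura \cite{Shi63}, together with Minkowski's theorem.

\subsection{Outline of the paper}

Section~\ref{sec:orders} concerns orders and involves no forms. Section~\ref{sec:forms} collects covolume formulae for skew-Hermitian forms. Theorems \ref{main-I} and~\ref{main} are proved in sections \ref{sec:proof-I} and~\ref{sec:proof-main} respectively. Section~\ref{sec:lower} contains the examples which prove Theorems \ref{sharp} and~\ref{failure}.

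\subsection{Notation}

Lattices are $\ZZ$-lattices of full rank in the stated vector space. We write $\fo$ for the ring of integers of $F$ and $\Delta$ for the absolute value of its discriminant. Without subscripts, $\Nm$ is the norm from $F$ to $\QQ$ (of elements or ideals), while $\Trd$ and $\Nrd$ are the reduced trace and norm from $D$ to~$F$. A subscript $p$ or $\fp$ denotes completion at a prime of $\QQ$ or~$F$. We often define a lattice by changing finitely many completions of a given one.

\section{Orders in division algebras} \label{sec:orders}

In this section we compare lattices over an arbitrary order with lattices over a maximal order.

\subsection{Maximal orders}

We use the following standard facts; see \cite{Rei75} and, for quaternion algebras, \cite{Voi21}.

\begin{enumerate}[(M1)]
\item Let $D$ be a division $\QQ$-algebra and let $X\subset D$ be a lattice stable under left multiplication by a maximal order~$\cO'$. Then the right order $\cO$ of $X$ is maximal, and for each $p$ there is $a_p\in D_p^\times$ with $X_p=\cO'_pa_p=a_p\cO_p$.
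\item Let $D$ have type~II and let $\cO$ be a maximal order. If $D$ splits at $\fp$, then $\cO_\fp\cong\rM_2(\fo_\fp)$ and its two-sided fractional ideals are generated by elements of~$F_\fp$. Otherwise $\cO_\fp$ is the only maximal order of $D_\fp$, and all its one-sided fractional ideals are powers of its maximal ideal $\fP$, where $\fP^2=\fp\cO_\fp$ and $[\cO_\fp:\fP]=\Nm(\fp)^2$. In both cases $\Trd$ and $\Nrd$ map $\cO_\fp$ onto~$\fo_\fp$.
\item If $D$ has type~II, then $\Nrd(D^\times)=F^\times$ (Hasse--Schilling).
\end{enumerate}

Suppose that $(D,\dag)$ has type I or~II. We measure covolumes in $D_\RR$ using the inner product $\Trd_{D/\QQ}(ab^\dag)$. Let $\fd$ be the product of the primes of $F$ at which $D$ ramifies, so $\fd=\fo$ in type~I. For every order $R$ and every maximal order~$\cO$,
\begin{equation} \label{eq:covol-order}
\abs{\disc(R)}=d^{d^2e}\covol(R)^2, \qquad \covol(\cO)=\Delta^{d^2/2}\Nm(\fd).
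\end{equation}
The first formula is in \cite[section~2]{DO23} and the second is the usual formula for the discriminant of a maximal order. In particular $f=\covol(R)/\covol(\cO)$ does not depend on $\cO$, and $\abs{\disc(R)}=f^2\abs{\disc(\cO)}$.

\subsection{Choosing a maximal order close to a lattice}

For lattices $X\subset D$ and $L\subset V$, we write $XL$ for the lattice generated by all products.

\begin{proposition} \label{max-order}
Let $D$ be any division $\QQ$-algebra, $R\subset D$ an order, and $L$ an $R$-stable lattice in a left $D$-vector space $V$ of dimension~$m$. Then there is a maximal order $\cO\supset R$ such that $[\cO L:L]\leq[\cO:R]^m$.
\end{proposition}

\begin{proof}
Fix Haar measures on $D_\RR$ and $V_\RR$. For each lattice $X\subset D$, put
\[ \theta(X)=\covol(X)^m/\covol(XL). \]
Fix a $D$-basis $b_1,\dotsc,b_m\in L$. Up to a factor independent of $X$, $\theta(X)$ equals the positive integer $[XL:\sum_jXb_j]$. Hence $\theta$ attains a minimum.

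Multiplication by $a\in D^\times$ has determinant $\Nm_{D/\QQ}(a)$ on $D$ and $\Nm_{D/\QQ}(a)^m$ on~$V$. Therefore $\theta(aX)=\theta(X)$. Next, any two lattices $X,Y$ in the same space satisfy
\[ \covol(X+Y)\covol(X\cap Y)=\covol(X)\covol(Y). \]
Since $(X+Y)L=XL+YL$ and $(X\cap Y)L\subset XL\cap YL$, we deduce that
\[ \theta(X+Y)\,\theta(X\cap Y)\leq\theta(X)\,\theta(Y). \]
So the set of lattices minimising $\theta$ is closed under sums and under left multiplication by~$D^\times$. If $X_0$ is a minimiser and $\cO'$ is any maximal order, with $\ZZ$-basis $(a_i)$, it follows that $X=\cO'X_0=\sum_ia_iX_0$ is a minimiser.

We have $XRL=XL$, so $\theta(XR)=\theta(X)/[XR:X]^m$. By minimality, $XR=X$. Hence the right order $\cO$ of $X$ contains~$R$. By (M1), $\cO$ is maximal and $X_p=a_p\cO_p$, so $(XL)_p=a_p(\cO L)_p$ for every~$p$. Comparing determinants at each prime gives $\theta(X)=\theta(\cO)$. Thus $\theta(\cO)\leq\theta(R)$, which is the required inequality.
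\end{proof}

\begin{corollary} \label{max-sublattice}
In the same setting, there is a maximal order $\cO\supset R$ such that the largest $\cO$-submodule $M$ of $L$ satisfies $[L:M]\leq[\cO:R]^m$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{max-order}, over the opposite algebra, to the right $R$-module $L^\vee=\Hom(L,\ZZ)$. The lattice dual to $L^\vee\cO$ is $M$, so $[L:M]=[L^\vee\cO:L^\vee]$.
\end{proof}

\begin{lemma} \label{conductor}
Let $D$ have type I or~II, and let $R$ have index $f$ in a maximal order~$\cO$. Then $R$ contains a left ideal $\fc$ of $\cO$ with $[\cO:\fc]\leq f^{2d}$.
\end{lemma}

\begin{proof}
Corollary~\ref{max-sublattice} with $L=R$ gives a maximal order $\cO'\supset R$ and a left $\cO'$-ideal $\fc'\subset R$ with $[R:\fc']\leq f$. In type~I, $\cO'=\cO$ and we take $\fc=\fc'$.

In type~II, consider a prime $\fp$ at which $\cO_\fp\neq\cO'_\fp$. Then $D_\fp$ is split. By the theory of elementary divisors we may take $\cO'_\fp=\rM_2(\fo_\fp)$ and $\cO_\fp=g\cO'_\fp g^{-1}$, where $g=\operatorname{diag}(1,\varpi^l)$, $l>0$ and $\varpi$ is a uniformiser. The lattice $\fc_\fp=g\fc'_\fp$ is $\cO_\fp$-stable and is contained in $\fc'_\fp$ with index $\Nm(\fp)^{2l}=[\cO'_\fp:\cO_\fp\cap\cO'_\fp]^2$. At the other primes put $\fc_\fp=\fc'_\fp$. Then $[\fc':\fc]=[\cO':\cO\cap\cO']^2\leq f^2$, so $[\cO:\fc]\leq f^4$.
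\end{proof}

\section{Skew-Hermitian forms and covolumes} \label{sec:forms}

In this section $(D,\dag)$ has type I or~II. We set up notation which covers both types, and compute the covolumes that we shall need.

\subsection{Blocks and their invariants}

In type~II, let $a\mapsto\bar a$ be the canonical involution and fix $\omega\in D^\times$ with $\omega^\dag=-\omega$. Identify $(D_\RR,\dag)$ with $\rM_2(\RR)^e$ under transposition, indexing the factors by the embeddings $\sigma\colon F\to\RR$. The components of $\omega$ are $\pm\lambda_\sigma\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $\lambda_\sigma>0$. It follows that $a^\dag=\omega^{-1}\bar a\omega$, and hence that $h=\psi\omega^{-1}$ satisfies
\[ h(ax,by)=a\,h(x,y)\,\bar b, \qquad h(y,x)=\overline{h(x,y)}. \]
We put $q(x)=h(x,x)\in F$. Then $q(ax)=\Nrd(a)q(x)$.

In type~I, put $\omega=1$, $\lambda_\sigma=1$ and $h=\psi$. In both types let $\Omega=\prod_\sigma\lambda_\sigma$. For $t\in F$,
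\begin{equation} \label{eq:t-omega}
\abs{t\omega}_D^2=d\sum_\sigma\lambda_\sigma^2\,\sigma(t)^2, \qquad \abs{\Nm_{D/\QQ}(t\omega)}=(\Omega\abs{\Nm t})^{d^2}.
\end{equation}

Put $r=2/d$ and $k=m/r$. An orthogonal basis consists of $k$ mutually orthogonal \textbf{blocks} of $r$ consecutive vectors. The \textbf{invariant} of the $i$-th block is
\[ t_i=h(v_{2i-1},v_{2i})\ \text{ in type I}, \qquad t_i=q(v_i)\ \text{ in type II}. \]
The non-zero values of $\psi$ on pairs of basis vectors are all of the form $\pm t_i\omega$. Multiplying one vector of a block by $a\in D^\times$ multiplies its invariant by $\Nrd(a)$.

\subsection{Covolumes}

Let $U\subset V$ be a $D$-subspace on which $\psi$ is non-degenerate. Its orthogonal complements for $\psi$ and for $\phi$ coincide \cite[Lemma~3.2]{DO23}. Let $\pi_U$ be the orthogonal projection onto~$U$. For a lattice $\Lambda\subset U$, put $\covol(\Lambda)=\abs{\disc(\Lambda,\phi)}^{1/2}$. This is the covolume for a Haar measure on $U_\RR$, and the measure on an orthogonal direct sum is the product measure.

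\begin{lemma} \label{projection}
Let $L\subset V$ be a lattice. Then:
\begin{enumerate}[(i)]
\item $\covol(L)=\covol(\pi_UL)\covol(L\cap U^\perp)$;
\item if $L$ is integral, $\covol(\pi_UL)\covol(L\cap U)\leq\abs{\disc(L)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $L\cap U^\perp$ is the kernel of $L\to\pi_UL$. For (ii), let $L^*\supset L$ be the dual lattice for~$\phi$. Then $L^*\cap U$ is the dual of $\pi_UL$ inside $U$, so it has covolume $\covol(\pi_UL)^{-1}$. The left hand side of (ii) is therefore $[L^*\cap U:L\cap U]$, which is at most $[L^*:L]=\abs{\disc(L)}$.
\end{proof}

The next lemma is a variant of the discriminant formulae in \cite[section~3]{DO23}.

\begin{lemma} \label{block-covol} \leavevmode
\begin{enumerate}[(i)]
\item In type~I, if $A,B\subset F$ are lattices and $\psi(x,y)=t\neq0$, then
\[ \covol(Ax+By)=\covol(A)\covol(B)\abs{\Nm t}. \]
\item In both types, for any order $R$, the $R$-span of a block with invariant $t$ has covolume $\covol(R)^r(\Omega\abs{\Nm t})^d$.
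\end{enumerate}
\end{lemma}

\begin{proof}
For lattices $A,B\subset D$ and $c\in D^\times$, let $T$ be the matrix of the pairing $(a,b)\mapsto\Trd_{D/\QQ}(acb^\dag)$ in $\ZZ$-bases of $A$ and~$B$. Then
\[ \abs{\det T}=\covol(Ac)\covol(B)=\covol(A)\covol(B)\abs{\Nm_{D/\QQ}(c)}. \]
Take $c=t\omega$. In type~I, the Gram matrix of $\phi$ on $Ax+By$ is $\left(\begin{smallmatrix}0&T\\-T^{\mathsf T}&0\end{smallmatrix}\right)$. In type~II, its Gram matrix on $Rv$ is $T$ with $A=B=R$. Now apply~\eqref{eq:t-omega}.
\end{proof}

\section{Proof of Theorem~\ref{main-I}} \label{sec:proof-I}

In this section $D=F$ and $k=m/2$. We construct the blocks one at a time, and then read off the three bounds from a single inequality.

\subsection{Choosing a block}

Let $R^*$ be the dual of $R$ for the trace form. Since $L$ is integral and $R$-stable, $\psi(L\times L)\subset R^*$.

\begin{lemma} \label{greedy}
There are $x,y\in L$ and a real number $\mu\geq\abs{\disc(R)}^{-1/2}$ such that $t=\psi(x,y)$ is non-zero and, writing $U=Fx+Fy$,
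\[ \max_\sigma\abs{\sigma(t)}^e\leq\mu\leq\covol(\pi_UL). \]
\end{lemma}

\begin{proof}
For each non-zero $x\in L$, the group $\psi(x,L)$ is a lattice in $F$ contained in~$R^*$. Its covolume is thus a positive integer multiple of $\covol(R^*)=\abs{\disc(R)}^{-1/2}$. Choose $x$ so that this covolume is as small as possible, and call it~$\mu$.

By Minkowski's theorem for a closed cube, $\psi(x,L)$ contains an element $t\neq0$ with $\abs{\sigma(t)}\leq\mu^{1/e}$ for all~$\sigma$. In particular $\abs{\Nm t}\leq\mu$. Choose $y\in L$ with $\psi(x,y)=t$. For all $z\in V$,
\[ \pi_U(z)=t^{-1}\psi(z,y)\,x+t^{-1}\psi(x,z)\,y. \]
Hence $\pi_UL\subset Ax+By$, where $A=t^{-1}\psi(y,L)$ and $B=t^{-1}\psi(x,L)$. By the minimality of $\mu$, both $A$ and $B$ have covolume at least $\mu/\abs{\Nm t}$. Lemma~\ref{block-covol}(i) now gives
\[ \covol(\pi_UL)\geq\mu^2/\abs{\Nm t}\geq\mu. \qedhere \]
\end{proof}

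\subsection{The induction}

Apply Lemma~\ref{greedy} to $L$, then to the integral $R$-stable lattice $L\cap U^\perp$ in $U^\perp$, and so on. We obtain an orthogonal basis $v_1,\dotsc,v_m\in L$, with invariants $t_1,\dotsc,t_k$, and numbers $\mu_i\geq\abs{\disc(R)}^{-1/2}$ with $\max_\sigma\abs{\sigma(t_i)}^e\leq\mu_i$. By Lemma~\ref{projection}(i),
\begin{equation} \label{eq:product-mu}
\mu_1\dotsm\mu_k\leq\covol(L)=\abs{\disc(L)}^{1/2}.
\end{equation}
Together with Lemma~\ref{block-covol}(ii), this gives
\[ [L:Rv_1+\dotsb+Rv_m]=\frac{\covol(R)^m\prod_i\abs{\Nm t_i}}{\covol(L)}\leq\covol(R)^m=\abs{\disc(R)}^{m/2}, \]
which is (i). Since $\abs{t_i}_D\leq\sqrt e\,\mu_i^{1/e}$, part~(ii) follows from~\eqref{eq:product-mu}. Using the lower bound for the other $k-1$ factors in \eqref{eq:product-mu}, we get $\mu_i\leq\abs{\disc(L)}^{1/2}\abs{\disc(R)}^{(m-2)/4}$, which gives~(iii). \qed

\section{Proof of Theorem~\ref{main}} \label{sec:proof-main}

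In this section $(D,\dag)$ has type I or~II. We first treat a lattice $M\subset V$ which is stable under a maximal order $\cO$, locally and then globally. We then return to $L$ using section~\ref{sec:orders}.

\subsection{Local bases}

The following lemma is part of the classical theory (see \cite{Jac62}, \cite{Shi63}). We give a proof in the form that we need. Primes above $2$ are allowed.

\begin{lemma} \label{local}
For each prime $\fp$ of $F$, there is an orthogonal basis $u_1,\dotsc,u_m\in M_\fp$ of $V_\fp$ such that:
\begin{enumerate}[(i)]
\item if $\fp\nmid\fd$, then $M_\fp=\sum_j\cO_\fp u_j$;
\item if $\fp\mid\fd$, then $M_\fp\cap D_\fp u_j=\cO_\fp u_j$ for all $j$, and $M_\fp/\sum_j\cO_\fp u_j$ is killed by $\fP$ and has order at most $\Nm(\fp)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, it suffices to split off a non-zero orthogonal summand of $M_\fp$ for which the lemma holds. The values of $h$ on $M_\fp$ additively generate a two-sided fractional ideal $\fs$ of~$\cO_\fp$. In type~I, choose $u,u'$ such that $h(u,u')$ generates~$\fs$. Then $\cO_\fp u+\cO_\fp u'$ splits off.

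In type~II, $\fs$ is stable under the canonical involution and $\cO_\fp$ contains an element of reduced trace~$1$. Hence $\Trd(\fs)=\fs\cap F_\fp$. From the identity
\[ \Trd h(x,y)=q(x+y)-q(x)-q(y), \]
we see that the values of $q$ on $M_\fp$ generate $\fs\cap F_\fp$. Choose $u\in M_\fp$ such that $q(u)$ is a generator. If $h(M_\fp,u)\subset q(u)\cO_\fp$, then $\cO_\fp u$ splits off.

Otherwise $q(u)\cO_\fp\neq\fs$. By (M2), this forces $\fp\mid\fd$ and $q(u)\cO_\fp=\fP\fs$, and there is $y\in M_\fp$ such that $h(y,u)$ generates~$\fs$. Put $N=\cO_\fp u+\cO_\fp y$. Both $q(u)$ and $q(y)$ lie in $\fP\fs$. So by Nakayama's lemma, the map
\[ M_\fp\to\fs\oplus\fs, \qquad z\mapsto(h(z,u),h(z,y)) \]
restricts to an isomorphism on~$N$. Thus $N$ is free on $u,y$ and splits off.

Write $N\cap u^\perp=\cO_\fp u'$. The projection of $N$ to $D_\fp u$ is $\fs\,q(u)^{-1}u=\fP^{-1}u$. Hence
\[ N/(\cO_\fp u+\cO_\fp u')\cong\fP^{-1}/\cO_\fp, \]
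which is killed by $\fP$ and has order $\Nm(\fp)^2$. So $u,u'$ satisfy (ii) for~$N$.
\end{proof}

\subsection{Global bases over a maximal order}

Let $\mathbf G$ be the $F$-group of $D$-linear isometries of $(V,h)$. It is a form of $\mathrm{Sp}_{dm}$, split at every real place. In particular it is simply connected, almost simple and non-compact at infinity. By the strong approximation theorem \cite[Theorem~7.12]{PR94}, $\mathbf G(F)$ is dense in $\mathbf G(\mathbb A)$, where $\mathbb A$ is the ring of finite ad\`eles of~$F$.

\begin{proposition} \label{global}
There is an orthogonal basis $v_1,\dotsc,v_m\in M$ with the following properties, where $U_i$ is the $D$-span of the $i$-th block, $t_i$ is its invariant and $M_i=M\cap U_i$:
\begin{enumerate}[(i)]
\item $[M:\sum_j\cO v_j]\leq\abs{\disc(\cO)}^{m/2}$;
\item $[\pi_{U_i}M:M_i]\leq\Nm(\fd)^2$;
\item $\abs{t_i\omega}_D\leq\sqrt{de}\,\bigl(\covol(M_i)/\Nm(\fd)\bigr)^{1/de}$.
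\end{enumerate}
\end{proposition}

\begin{proof}
Fix any orthogonal basis of~$V$. For almost all $\fp$, it is an $\cO_\fp$-basis of $M_\fp$ whose invariants are units. Let $(u_{j,\fp})_j$ be this basis at such primes, and a basis given by Lemma~\ref{local} at the others. Let $\fa_i$ be the fractional ideal of $F$ generated at each $\fp$ by the $i$-th invariant of $(u_{j,\fp})_j$. By Minkowski's theorem, there is a non-zero $t_i\in\fa_i$ with
\begin{equation} \label{eq:choice-t}
\lambda_\sigma\abs{\sigma(t_i)}\leq\bigl(\Delta^{1/2}\,\Omega\Nm(\fa_i)\bigr)^{1/e}\quad\text{for all }\sigma.
\end{equation}
In particular $\abs{\Nm t_i}\leq\Delta^{1/2}\Nm(\fa_i)$.

Since $\Nrd(D^\times)=F^\times$, we can rescale the fixed basis to an orthogonal basis $(w_j)$ of $V$ with invariants $t_1,\dotsc,t_k$. Since $\Nrd(\cO_\fp)=\fo_\fp$, we can multiply one vector in each block of $(u_{j,\fp})$ by an element of $\cO_\fp$ to obtain a basis $(u'_{j,\fp})$ with the same invariants $t_1,\dotsc,t_k$. Let $g_\fp\in\mathbf G(F_\fp)$ be the isometry $w_j\mapsto u'_{j,\fp}$. For almost all $\fp$, both are bases of $M_\fp$, so $(g_\fp)\in\mathbf G(\mathbb A)$.

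By strong approximation, there is $\gamma\in\mathbf G(F)$ such that $\kappa_\fp=\gamma g_\fp^{-1}$ stabilises $M_\fp$ for every~$\fp$. Put $v_j=\gamma w_j$. Then $v_j=\kappa_\fp u'_{j,\fp}\in M_\fp$ for all $\fp$, so $v_j\in M$. The basis $(\kappa_\fp u_{j,\fp})$ still satisfies Lemma~\ref{local}, and its $i$-th block is an $\cO_\fp$-basis of~$M_{i,\fp}$. Therefore $[M:\bigoplus_iM_i]\leq\Nm(\fd)^m$. Moreover, the completion of $\pi_{U_i}M$ equals $M_{i,\fp}$ if $\fp\nmid\fd$, and lies in $\fP^{-1}M_{i,\fp}$ if $\fp\mid\fd$. This proves~(ii).

Computing locally, the $\cO$-span of the $i$-th block of $(v_j)$ has index
\[ \bigl(\abs{\Nm t_i}/\Nm(\fa_i)\bigr)^d\leq\Delta^{d/2} \]
in~$M_i$. There are $dm/2$ blocks, so \eqref{eq:covol-order} gives
\[ [M:\textstyle\sum_j\cO v_j]\leq\Nm(\fd)^m\Delta^{d^2m/4}\leq\covol(\cO)^m\leq\abs{\disc(\cO)}^{m/2}. \]
This proves (i). The same index formula, with Lemma~\ref{block-covol}(ii), shows that
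\[ \covol(M_i)=\covol(\cO)^r\bigl(\Omega\Nm(\fa_i)\bigr)^d=\Nm(\fd)\bigl(\Delta\,\Omega\Nm(\fa_i)\bigr)^d. \]
Now (iii) follows from \eqref{eq:t-omega} and~\eqref{eq:choice-t}.
\end{proof}

\subsection{Arbitrary orders}

Let $L$ and $R$ be as in Theorem~\ref{main}. Choose $\cO\supset R$ and $M\subset L$ by Corollary~\ref{max-sublattice}, and let $v_1,\dotsc,v_m$ be the basis of Proposition~\ref{global}. Then
\begin{align*}
[L:\textstyle\sum_jRv_j]&=[L:M]\,[M:\textstyle\sum_j\cO v_j]\,[\cO:R]^m \\
&\leq f^{2m}\abs{\disc(\cO)}^{m/2}=f^m\abs{\disc(R)}^{m/2}.
\end{align*}
Since $f^2\leq\abs{\disc(R)}$, this proves Theorem~\ref{main}(i).

Let $\fc$ be the ideal of Lemma~\ref{conductor}. By (M1), $\fc_p=\cO_pc_p$ for some $c_p\in D_p^\times$. For any lattice $\Lambda\subset U_i$, we have $(\fc\Lambda)_p\supset c_p\Lambda_p$, and so
\[ \covol(\fc\Lambda)\leq[\cO:\fc]^r\covol(\Lambda)\leq f^4\covol(\Lambda). \]
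Now $\fc L$ is an $\cO$-submodule of $L$, so it is contained in~$M$. Hence $\fc(L\cap U_i)\subset M_i$ and $\fc\,\pi_{U_i}L\subset\pi_{U_i}M$. Using Proposition~\ref{global}(ii), we obtain
\begin{align*}
\covol(M_i)&\leq f^4\covol(L\cap U_i), \\
\covol(M_i)&\leq\Nm(\fd)^2\covol(\pi_{U_i}M)\leq\Nm(\fd)^2f^4\covol(\pi_{U_i}L).
\end{align*}
Multiplying these inequalities and applying Lemma~\ref{projection}(ii) yields
\[ \bigl(\covol(M_i)/\Nm(\fd)\bigr)^2\leq f^8\abs{\disc(L)}. \]
Theorem~\ref{main}(ii) now follows from Proposition~\ref{global}(iii). \qed

\section{Lower bounds} \label{sec:lower}

In this section we prove Theorems \ref{sharp} and~\ref{failure}. Throughout, $\cO$ is a fixed maximal order and $V=D^m$, with standard basis $b_1,\dotsc,b_m$. Multiplying $\psi$ by a positive integer does not change $\ind(L)$, so we need not check integrality when bounding $\ind(L)$ from below.

In type~II, we say that $h$ is \textbf{standard} if it is an orthogonal sum of planes $x_1\bar y_2+x_2\bar y_1$ and lines $x\bar y$. For a standard form, every orthogonal basis satisfies
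\begin{equation} \label{eq:standard}
\covol(\textstyle\sum_j\cO v_j)=\covol(\cO^m)\,\abs{\Nm(q(v_1)\dotsm q(v_m))}^2.
\end{equation}
Indeed, by Lemma~\ref{block-covol}(ii), it suffices to check this for one orthogonal basis of each summand. For a line it is clear. For a plane, the vectors $b_1\pm b_2$ have invariants $\pm2$ and span a submodule of index~$2^{4e}$.

\subsection{Proof of Theorem~\ref{sharp}}

(i) Take any form $\psi$ and a prime $p\nmid\disc(\cO)$. Let
\[ L=\{x\in\cO^m:\Trd_{D/\QQ}(x_1)\in p\ZZ\}, \]
which has index $p$ in~$\cO^m$. The second coordinate shows that $R\subset\cO$. An element $a\in\cO$ stabilises $L$ exactly when the linear form $x\mapsto\Trd_{D/\QQ}(ax)$ on $\cO/p\cO$ is a multiple of $\Trd_{D/\QQ}$. The trace pairing is perfect modulo $p$, so $R=\ZZ+p\cO$ and $f=p^{n-1}$. Every $D$-basis in $L$ satisfies
\[ [L:\textstyle\sum_jRv_j]=p^{-1}f^m\,[\cO^m:\sum_j\cO v_j]\geq f^{m-1/(n-1)}. \]
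Since $\abs{\disc(R)}=f^2\abs{\disc(\cO)}$, we conclude by letting $p\to\infty$.

(ii) Write $\fd=\delta\ZZ$ with $\delta>0$, so that $\abs{\disc(\cO)}=16\delta^2$. Let $J$ be the two-sided ideal of $\cO$ with $J^2=\delta\cO$. It has index~$\delta^2$. Let $h$ be a sum of $m/2$ standard planes and let $L=(\cO\oplus J)^{m/2}$, which has index $\delta^m$ in~$\cO^m$. The values of $q$ on $L$ lie in $J\cap\QQ=\delta\ZZ$. By~\eqref{eq:standard},
\[ \ind(L)\geq\delta^{2m}/\delta^m=4^{-m}\abs{\disc(\cO)}^{m/2}. \]

(iii) Take $\omega\in\cO$. Let $\tau\in\fo$ generate a large power of a fixed prime~$\fp$. Choose $h$ so that $b_1,\dotsc,b_m$ is orthogonal with invariants $1,\dotsc,1,\tau$. Then $L=\cO^m$ is integral, and $\abs{\disc(L)}$ is a constant multiple of $\abs{\Nm\tau}^{2d}$.

Any orthogonal basis in $L$ has invariants $t_i\in\fo$. Since $h(b_m,L)\subset\tau\cO$, the coordinates of $b_m$ along its $i$-th block lie in $\tau t_i^{-1}\cO$. But $b_m\notin\fp L_\fp$, so $\ord_\fp(t_i)\geq\ord_\fp(\tau)$ for some~$i$. Then $\abs{\Nm t_i}\geq\abs{\Nm\tau}$. By \eqref{eq:t-omega} and the inequality of arithmetic and geometric means,
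\[ \abs{t_i\omega}_D\gg\abs{\Nm\tau}^{1/e}\gg\abs{\disc(L)}^{1/2de}. \]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{failure}(i)}

We modify $\cO^m$ by linking its completions at two primes of $F$ above the same rational prime. The link is arranged so that whatever an orthogonal basis gains at one prime, it loses at the other.

Take the standard form
\[ h(x,y)=x_1\bar y_2+x_2\bar y_1+\sum_{j\geq3}x_j\bar y_j. \]
By the Chebotarev density theorem, there are infinitely many odd primes $p$, coprime to $\fd$, such that $p\fo=\fp_1\fp_2$ with $\fp_1$ of degree $1$ and $\fp_2$ of degree~$2$. Fix such a prime and put $K=F_{\fp_2}$, with ring of integers~$\fo_K$. The completions of $\cO$ are $\cO_1=\rM_2(\ZZ_p)$ and $\cO_2=\rM_2(\fo_K)$. Fix a $\QQ_p$-algebra embedding $\iota\colon K\to\rM_2(\QQ_p)$ with $\iota(\fo_K)\subset\cO_1$.

Inside $V_p=V_{\fp_1}\oplus V_{\fp_2}$, define
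\begin{align*}
\Lambda&=\cO_1^m\oplus\{x\in\cO_2^m:\Trd(x_2)\in p\fo_K\}, \\
z(s)&=\bigl(\iota(s)(b_1+b_2),\ sb_1\bigr)\quad\text{for }s\in K, \\
L_p&=\Lambda+z(p^{-2}\fo_K).
\end{align*}
Let $L$ have this completion at $p$ and agree with $\cO^m$ elsewhere. Note that $z(s)\in\Lambda$ if and only if $s\in\fo_K$. Hence $[L_p:\Lambda]=p^4$, while $[\cO_p^m:\Lambda]=p^2$. Thus
\begin{equation} \label{eq:covol-example}
\covol(L)=p^{-2}\covol(\cO^m).
\end{equation}
We also have $p^2\cO_pL_p\subset\Lambda$, so $R\supset\ZZ+p^2\cO$. As $[D:\QQ]=12$, this gives $f\leq p^{22}$.

\begin{lemma} \label{integral-norm}
Let $v_1,\dotsc,v_m\in L$ be an orthogonal basis and put $Q=q(v_1)\dotsm q(v_m)$. Then $\Nm(Q)\in\ZZ$.
\end{lemma}

\begin{proof}
Away from $p$, $Q$ is integral. So we must show that $\ord_{\fp_1}(Q)+2\ord_{\fp_2}(Q)\geq0$. Write $v_j=z(s_j)+\ell_j$ with $s_j\in p^{-2}\fo_K$ and $\ell_j\in\Lambda$.

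Suppose that $s_i$ and $s_j$, with $i\neq j$, have negative valuations $-a$ and~$-a'$. Since $q(b_1+b_2)=2$, at $\fp_1$ we have
\[ p^{a+a'}h(v_i,v_j)\equiv2\,\iota(p^as_i)\,\overline{\iota(p^{a'}s_j)}\pmod{p\cO_1}. \]
The right hand side is a unit, which contradicts orthogonality. After reordering, we may therefore assume that $v_2,\dotsc,v_m\in\Lambda$. If also $v_1\in\Lambda$, then $Q$ is integral and we are done.

So let $s_1$ have valuation $-a$, where $a\in\{1,2\}$. Since $p^2v_1\in\cO_p^m$, we have $\ord_{\fp_1}(Q)\geq-4$. It remains to show that $\ord_{\fp_2}(Q)\geq2$, and from now on we work in~$V_{\fp_2}$.

Write $\ell_1=(x_1,\dotsc,x_m)\in\cO_2^m$. Then $q(v_1)=s_1\Trd(x_2)+q(\ell_1)$. By the definition of~$\Lambda$,
\[ \ord q(v_1)\geq1-a. \]
The element $c=h(b_2,v_1)=s_1+\bar x_1$ satisfies $\ord\Nrd(c)=-2a$. The projection of $b_2$ to the line spanned by $v_1$ is $v'=c\,q(v_1)^{-1}v_1$, and $q(v')=\Nrd(c)/q(v_1)$.

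The bases $(b_2,v_2,\dotsc,v_m)$ and $(v',v_2,\dotsc,v_m)$ differ by a unipotent triangular matrix. Their Gram matrices for $h$ therefore have the same determinant in $\rM_{2m}(K)$. The first Gram matrix has integral entries, and the second has determinant $(q(v')q(v_2)\dotsm q(v_m))^2$. Hence
\[ q(v')q(v_2)\dotsm q(v_m)=\Nrd(c)\,Q/q(v_1)^2 \]
is integral. We conclude that $\ord Q\geq2a+2(1-a)=2$.
\end{proof}

By Lemma~\ref{integral-norm}, \eqref{eq:standard} and~\eqref{eq:covol-example}, every orthogonal basis in $L$ satisfies
\[ [L:\textstyle\sum_jRv_j]=f^mp^2\abs{\Nm Q}^2\geq f^mp^2\geq f^{m+1/11}. \]
Hence $\ind(L)\gg\abs{\disc(R)}^{m/2+1/22}$. Finally $\ind(L)\geq p^2$, so Theorem~\ref{main}(i) shows that $\abs{\disc(R)}\to\infty$ as $p\to\infty$. \qed

\subsection{Proof of Theorem~\ref{failure}(ii)}

Let $m=2$ and fix a positive integer~$B$. We find an $\cO$-stable lattice with $\ind(L)>B$.

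\subsubsection*{Type~III}

Here $D$ is a totally definite quaternion algebra over a totally real field and $\dag$ is the canonical involution. Let $\psi(x,y)=x_1\bar y_2-x_2\bar y_1$. Let $S$ be the finite set of primes of $F$ which divide $2$, ramify in $D$, or have norm at most~$B$.

For $\fp\notin S$, identify $\cO_\fp$ with $\rM_2(\fo_\fp)$, with matrix units~$E_{ij}$. The formula $\psi(x,y)=\beta(x,y)E_{12}$ defines a symmetric bilinear form $\beta$ on the four-dimensional space $E_{11}V_\fp$. By Morita equivalence, $N\mapsto E_{11}N$ is a bijection from $\cO_\fp$-lattices in $V_\fp$ to $\fo_\fp$-lattices in this space, and it respects orthogonal sums. It takes $\cO_\fp^2$ to a split unimodular lattice. Using the basis $E_{11}v,E_{12}v$, one checks that it takes $\cO_\fp v$ to a binary lattice of determinant $\Nrd\psi(v,v)$.

Choose $\fp_0\notin S$ such that $-1$ is not a square in~$F_{\fp_0}$. Let $\mathcal C\subset F^\times/F^{\times2}$ be the finite group of classes with even valuation outside $S\cup\{\fp_0\}$. For the non-trivial classes $c\in\mathcal C$, choose distinct primes $\fp_c\notin S\cup\{\fp_0\}$ such that $c$ is not a square at~$\fp_c$. Let $L$ correspond to the diagonal lattices
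\[ \langle1,-1,\varpi,-\varpi\rangle\ \text{ at }\fp_0, \qquad \langle1,\varpi^2,\varpi^4,\varpi^6\rangle\ \text{ at each }\fp_c, \]
and agree with $\cO^2$ at all other primes. Here $\varpi$ denotes a local uniformiser. Both diagonal lattices lie in the split space, because the residue characteristic is odd.

At such primes, the rank and the determinant class of each Jordan component are invariants of the lattice \cite[92:2]{OM63}. So a binary orthogonal summand of the first lattice has a determinant which either has odd valuation or lies in the square class of~$-1$. A binary orthogonal summand of the second lattice has square determinant.

Suppose that $v_1,v_2\in L$ is an orthogonal basis spanning a submodule of index at most~$B$. Then $L_\fp=\cO_\fp v_1\oplus\cO_\fp v_2$ for all $\fp\notin S$. Consequently $\Nrd\psi(v_1,v_1)$ is a non-square at $\fp_0$, a square at every $\fp_c$, and a unit at every other prime outside~$S$. Its class is thus a non-trivial element $c\in\mathcal C$ which is a square at~$\fp_c$. This is a contradiction.

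\subsubsection*{Type~IV}

Here $F$ is a CM field. Choose $\xi\in F^\times$ with $\xi^\dag=-\xi$. Let $\mathcal H$ be the $\QQ$-vector space of Hermitian forms $V\times V\to D$ with respect to~$\dag$. We take $L=\cO^2$ and $\psi=\xi H$ for a suitable $H\in\mathcal H$. Let $\mathcal K\subset\mathcal H_\RR$ be a compact neighbourhood of $x_1y_1^\dag+x_2y_2^\dag$ on which $\Trd_{D/\QQ}H$ is positive definite.

Suppose that $H\in\mathcal H\cap\mathcal K$ admits an orthogonal basis $v_1,v_2\in L$ spanning a submodule of index at most~$B$. The projection $\pi$ onto $Dv_1$ along $Dv_2$ satisfies $B!\,\pi(L)\subset L$. It is also an orthogonal projection for the inner product $\Trd_{D/\QQ}H$, so its matrix is bounded in terms of~$\mathcal K$. Thus $\pi$ belongs to a finite set which is independent of~$H$.

For each $\pi$ in this set, the condition $H(\ker\pi,\operatorname{im}\pi)=0$ defines a proper linear subspace of~$\mathcal H$. Finitely many proper subspaces cannot contain all the rational points of~$\mathcal K$. Any $H\in\mathcal H\cap\mathcal K$ outside them gives $\ind(L)>B$. \qed

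\end{document}
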